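\documentclass[12pt]{article}
\usepackage{amssymb}

\def\cc{{\mathfrak c}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par}
\def\om{\omega}
\def\al{\alpha}
\def\diag{\Delta}
\def\sq{\subseteq}
\def\sm{\setminus}
\def\ran{{\rm ran}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{On squares of spaces and sequences of irrationals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract: We give a short proof of Miller's theorem that, under the
continuum hypothesis, some nonmetrizable regular Lindel\"of space has a
square covered by two metrizable subspaces. We obtain the space by adding
isolated points to $\QQ\times\PP^\om$, where $\PP$ is the set of
irrationals. Each new point comes from one application of the Baire
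category theorem, and no metrization theorem is needed. A supplementary
argument handles the case in which the continuum hypothesis fails, so the
theorem holds in ZFC.
\end{quote}

Balogh, Gruenhage, and Tkachuk \cite[Question 4.1]{bgt} asked whether a
regular paracompact space, or at least a regular Lindel\"of space, has to
be metrizable if its square is covered by two metrizable subspaces.
Miller \cite{miller} gave a consistent negative answer:

\begin{theorem}\label{one}
(CH) There is a regular Lindel\"of space $Z$ which is not metrizable,
although $Z^2$ is the union of two metrizable subspaces.
\end{theorem}

Like Miller, we isolate the points of a set $X$ concentrated on a set
$Y$, and we use his partition of the square. (He credits Gruenhage with
the reduction to sets of reals.) Two steps become simpler. First, Miller
builds $Y$ as a tower in $P(\om)$ by diagonalizing against all Borel sets,
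and derives from it an almost disjoint family $X$. Our $Y$ is written
down in advance, and $X$ comes from the classical construction of a set
concentrated on the rationals \cite{bes}, with each point carrying a list
of its predecessors. Such lists go back to Sierpi\'nski, and were used by
Kubi\'s and Vejnar \cite{kv} to cover an uncountable square by countably
many continuous functions and their inverses. Second, Miller uses Bing's
theorem and a metrization criterion for spaces of Michael line type. We
replace these by an explicit metric and a topological sum.

\bigskip
Give $S=\RR\times\RR^\om$ its usual separable metric topology. Call two
points $(s,a)$ and $(t,b)$ of $S$ {\em linked at $n$} if $s=b(n)$ or
$t=a(n)$, and {\em linked} if this happens for some $n\in\om$. The pairs
linked at $n$ form a closed set $F_n\sq S^2$.

\begin{lemma}\label{main}
(CH) There are disjoint sets $X,Y\sq S$, with $X$ uncountable, such that
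\begin{enumerate}
\item $X\sm U$ is countable whenever $U$ is open in $S$ and $Y\sq U$,
\item any two distinct points of $X$ are linked, and
\item no two points of $Y$, equal or distinct, are linked.
\end{enumerate}
\end{lemma}

\proof
Put $Y=\QQ\times\PP^\om$. This satisfies (3), since
$\QQ\cap\PP=\emptyset$.

By CH the open sets containing $Y$ can be listed as
$\langle U_\al:\al<\om_1\rangle$. We choose points
$x_\al=(t_\al,a_\al)\in\PP\times\PP^\om$ recursively. At stage $\al$, let
$a_\al$ be any sequence of irrationals in which every $t_\beta$ with
$\beta<\al$ occurs. Each of the countably many sets
$$\{t\in\RR:(t,a_\al)\in U_\beta\}\qquad(\beta\leq\al)$$
is open and contains $\QQ$. By the Baire category theorem, their
intersection contains an irrational $t_\al$ different from all earlier
$t_\beta$.

The set $X=\{x_\al:\al<\om_1\}$ is uncountable and disjoint from $Y$. If
$\beta<\al$, then $x_\al$ lies in $U_\beta$ and is linked to $x_\beta$.
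This gives (1) and (2).
\qed

\bigskip
Let $Z=X\cup Y$, topologized in the manner of the Michael line
\cite{michael}: points of $X$ are isolated, and the basic neighborhoods of
a point of $Y$ are the traces on $Z$ of its neighborhoods in $S$. Then $Z$
is Hausdorff, and it is regular because the singletons from $X$ and the
traces of closed balls are closed in $Z$.

\bigskip\noindent
{\em $Z$ is Lindel\"of and not metrizable.}
Given an open cover of $Z$, choose around each point of $Y$ an open subset
of $S$ whose trace on $Z$ lies in a member of the cover. Countably many of
these sets cover $Y$, and by (1) they omit only countably many points of
$X$. So there is a countable subcover. A metrizable Lindel\"of space is
separable, whereas $Z$ has uncountably many isolated points.

\bigskip\noindent
{\em $Z^2$ is covered by two metrizable subspaces.}
Write $\diag$ for the diagonal, and put
$$M_1=Y^2\cup(X^2\sm\diag),\qquad M_2=Z^2\sm M_1.$$

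For $p\in X^2\sm\diag$ let $w(p)=2^{-n}$, where $n$ is least with
$p\in F_n$. Such an $n$ exists by (2). For $p\in Y^2$ let $w(p)=0$. Take a
metric $d$ for the usual topology of $S^2$, and define a metric $\rho$ on
$M_1$ by $\rho(p,p)=0$ and
$$\rho(p,q)=d(p,q)+w(p)+w(q)\qquad(p\not=q).$$
A point of $X^2\sm\diag$ is isolated both in $M_1$ and for $\rho$. If
$p\in Y^2$, then by (3) it lies outside each of the closed sets
$F_0\cup\dots\cup F_n$, so $w(q)\to0$ as $d(p,q)\to0$. Hence $\rho$ and
$d$ give $p$ the same neighborhoods, and these are its neighborhoods in
$M_1$. Thus $\rho$ induces the topology of $M_1$.

The space $M_2$ is partitioned into the metrizable subspaces
$$\{x\}\times Y,\qquad Y\times\{x\},\qquad\{(x,x)\}\qquad(x\in X).$$
These are the traces on $M_2$ of the open sets $\{x\}\times(Z\sm\{x\})$,
$(Z\sm\{x\})\times\{x\}$, and $\{(x,x)\}$. So $M_2$ is a topological sum
of metrizable spaces, and is metrizable. The proof of Theorem \ref{one}
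is complete.
\qed

\bigskip
Miller also obtained a paracompact example from ${\mathfrak t}=\cc$. With
linked points one can get a Lindel\"of example under no extra hypothesis
at all. Nothing below is needed for Theorem \ref{one}.

\begin{theorem}\label{zfc}
The conclusion of Theorem \ref{one} holds in ZFC.
\end{theorem}

We used CH only to prove Lemma \ref{main}, so it suffices to show the
following.

\begin{lemma}\label{notch}
($\om_1<\cc$) There are sets $X,Y\sq S$ with all the properties stated in
Lemma \ref{main}.
\end{lemma}

This time we fix $X$ and build $Y$ by a recursion of Bernstein type. See
Lawrence \cite{law} for an earlier use of Bernstein sets in constructing
Lindel\"of spaces. We need Mycielski's theorem (\cite{myc}, or
\cite[Theorem 19.1]{kechris}):

\begin{quote}
If $L$ is a nonempty Polish space without isolated points and $R\sq L^2$
is meager, then there is a Cantor set $C\sq L$ such that $(u,v)\notin R$
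for all distinct $u,v\in C$.
\end{quote}

\proof
Take distinct reals $t_\al$ for $\al<\om_1$, and let $T$ be the set of
them. For $\al>0$ choose $a_\al\in\RR^\om$ with
$\ran(a_\al)=\{t_\beta:\beta<\al\}$. The uncountable set
$$X=\{(t_\al,a_\al):0<\al<\om_1\}\sq T\times T^\om$$
satisfies (2). It lies in $W=\{(t,a)\in S:t\notin\ran(a)\}$, which is
$G_\delta$ in $S$ and therefore Polish.

\bigskip\noindent
{\em Claim.} Let $K\sq S$ be closed with $K\cap X$ uncountable. Let $A$
and $B$ be disjoint sets of fewer than $\cc$ reals, with $T\sq A$. Then
there is $(t,a)\in K$ such that $A\cup\ran(a)$ and $B\cup\{t\}$ are
disjoint.

\bigskip
Remove from $K\cap X$ its countable relatively open subsets. By second
countability only countably many points are removed, and what remains is a
nonempty set $D$ without isolated points. The closure $L$ of $D$ in $W$ is
a Polish space without isolated points, and $L\sq K$.

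Let $\pi$ range over the coordinate functions $(t,a)\mapsto t$ and
$(t,a)\mapsto a(n)$, for $n\in\om$. Each set
$$E_\pi=\{(u,v)\in L^2:\pi(u)=\pi(v)\}$$
is closed, so its boundary in $L^2$ is nowhere dense. Apply Mycielski's
theorem to the union of these boundaries to get a Cantor set $C\sq L$.

Suppose that $\pi(u)=\pi(v)$ for distinct $u,v\in C$. Then $(u,v)$ is
interior to $E_\pi$, so $\pi$ is constant on a neighborhood of $u$ in $L$.
That neighborhood contains infinitely many points of $D\sq X$. Therefore
$\pi(u)\in T$, and $\pi$ is not the function $(t,a)\mapsto t$, which is
one-to-one on $X$.

It follows that for each $r\in A$ at most one $(t,a)\in C$ has $t=r$.
Since $B\cap T=\emptyset$, it also follows that for each $r\in B$ and
$n\in\om$ at most one $(t,a)\in C$ has $a(n)=r$. These exceptional points
number fewer than $\cc$. As $C\sq K\cap W$, any other point of $C$
satisfies the Claim.

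\bigskip
Now list, possibly with repetitions, the closed subsets of $S$ having
uncountable intersection with $X$ as $\langle K_\xi:\xi<\cc\rangle$.
Recursively choose $(s_\xi,b_\xi)\in K_\xi$ by applying the Claim to
$$A_\xi=T\cup\bigcup_{\eta<\xi}\ran(b_\eta),\qquad
B_\xi=\{s_\eta:\eta<\xi\}.$$
These sets have size at most $\om_1+|\xi|<\cc$. They remain disjoint at
successor stages by the Claim, and at limit stages because they are
increasing unions.

Put $Y=\{(s_\xi,b_\xi):\xi<\cc\}$. No $s_\xi$ belongs to $T$ or occurs in
any $b_\eta$, so $Y$ is disjoint from $X$ and satisfies (3). If
$U\supseteq Y$ is open, then $S\sm U$ misses $Y$ and so is not one of the
$K_\xi$. This gives (1), and proves Lemma \ref{notch} and
Theorem \ref{zfc}.
\qed

\bigskip
Remark. The question at the end of \cite{miller} asks for a ZFC example of
disjoint sets of reals $X$ and $Y$ for which $X^2\sm\diag$ is relatively
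$F_\sigma$ in $X^2\cup Y^2$, while $X$ is not relatively $F_\sigma$ in
$X\cup Y$. Our sets have both properties. By (2) and (3), $X^2\sm\diag$ is
the trace on $X^2\cup Y^2$ of the $F_\sigma$ set
$\bigcup_n(F_n\sm\diag)$. By (1), every subset of $X$ which is closed in
$X\cup Y$ is countable. The proofs of both lemmas work unchanged with
$2^\om$ in place of $\RR$, and a countable dense set and its complement in
place of $\QQ$ and $\PP$. Then $S$ is homeomorphic to $2^\om$, so the
answer to that question is yes.

\begin{thebibliography}{9}

\bibitem{bgt} Z. Balogh, G. Gruenhage, and V. Tkachuk, Additivity of
metrizability and related properties, Topology Appl. 84 (1998), 91--103.

\bibitem{bes} A. S. Besicovitch, Concentrated and rarified sets of points,
Acta Math. 62 (1934), 289--300.

\bibitem{kechris} A. S. Kechris, Classical Descriptive Set Theory,
Graduate Texts in Mathematics 156, Springer, 1995.

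\bibitem{kv} W. Kubi\'s and B. Vejnar, Covering an uncountable square by
countably many continuous functions, Proc. Amer. Math. Soc. 140 (2012),
4359--4368; arXiv:0710.1402.

\bibitem{law} L. B. Lawrence, Lindel\"of spaces concentrated on Bernstein
subsets of the real line, Proc. Amer. Math. Soc. 114 (1992), 211--215.

\bibitem{michael} E. Michael, The product of a normal space and a metric
space need not be normal, Bull. Amer. Math. Soc. 69 (1963), 375--376.

\bibitem{miller} A. W. Miller, On squares of spaces and $F_\sigma$-sets,
arXiv:math/0404421 (2004).

\bibitem{myc} J. Mycielski, Independent sets in topological algebras,
Fund. Math. 55 (1964), 139--147.

\end{thebibliography}

\end{document}
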